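# A short proof of the fractal Weyl bound for general trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov and Galkowski bounded the number of resonances in a strip, on a manifold with Euclidean ends, by the volume of the geodesics trapped for a logarithmic time. We give a short proof of a stronger bound. Waves are propagated only for a fixed time, and only the standard semiclassical calculus is used. The long-time dynamics enters through an integer-valued weight that counts the steps of pseudo-orbits.

## 1. The result

Let $(M,g)$ be a complete $d$-dimensional Riemannian manifold with Euclidean ends. This means that there is a smooth function $r$ with compact sublevel sets such that $\{r\ge r_0\}$ is a finite disjoint union of copies of $\mathbb R^d\setminus B(0,r_0)$, on each of which $r=|x|$.

Put $P=-\Delta_g$. The resolvent $\mathcal R(\lambda)=(P-\lambda^2)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}$ continues meromorphically from the first quadrant to $\operatorname{Re}\lambda>0$, with polar parts of finite rank [DZ, §4.2]. Its poles are the resonances.

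For a meromorphic family of operators $Y$, let $\operatorname{mult}_{\lambda_1}Y$ be the dimension of the span of the ranges of its polar coefficients at $\lambda_1$. This is at least the rank of the residue. Put
$$\mathcal N(R,\beta)=\sum_{\lambda_1\in[R,R+1]+i[-\beta,0]}\operatorname{mult}_{\lambda_1}\mathcal R .$$

Let $\varphi_t$ be the geodesic flow and $\mu_L$ the Liouville measure on $S^*M$. Fix $r_1>r_0$ and define
$$\mathcal T(t)=\{z\in S^*M:\ r(z)\le r_1,\ r(\varphi_tz)\le r_1\},\qquad \mathcal V(t)=\mu_L(\mathcal T(t)),$$
$$\Lambda_{\max}=\limsup_{|t|\to\infty}\frac1{|t|}\log\sup_{z\in\mathcal T(t)}\|d\varphi_t(z)\|,\qquad t_e(R)=\frac{\log R}{2\Lambda_{\max}} .$$
If $\mathcal T(t)$ is eventually empty, put $\Lambda_{\max}=0$. When $\Lambda_{\max}=0$, it is replaced in $t_e$ by any positive number.

Along a geodesic, $r$ has no local maximum in $\{r>r_0\}$. So $\{r\le r_1\}$ is geodesically convex, and $\mathcal V$ is nonincreasing on $[0,\infty)$.

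### Previous results

The main theorem of Dyatlov and Galkowski [DG, Theorem 2] states that for $\beta\ge0$ and $0<\varepsilon<1$, as $R\to\infty$,
$$\mathcal N(R,\beta)\le CR^{d-1}\min\Big[\mathcal V\big((1-\varepsilon)t_e\big),\ e^{2\beta t_e}\,\mathcal V\big(2(1-\varepsilon)t_e\big)\Big].\tag{1}$$
I know of no other proof of (1), and of no better bound for general smooth trapping.

More is known under additional assumptions. Sjöstrand [Sj] treated analytic coefficients. For hyperbolic trapped sets there are bounds in terms of their dimension [SZ, DD, NSZ]. These have been improved in thin strips for hyperbolic manifolds and convex obstacles [Dy, Va, Cu, So].

### What is new

**Theorem.** *Let $\beta\ge0$, and let $c>0$ satisfy $c\Lambda_{\max}<1$. There are $C,R_0$ such that*
$$\mathcal N(R,\beta)\le CR^{d-1}\,\mathcal V(c\log R)\qquad\text{for all }R\ge R_0 .$$

Taking $c\log R=2(1-\varepsilon)t_e$ gives
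$$\mathcal N(R,\beta)\le CR^{d-1}\,\mathcal V\big(2(1-\varepsilon)t_e\big).$$
This implies (1), since $\mathcal V(2(1-\varepsilon)t_e)$ is at most each entry of the minimum. It also shows that the factor $e^{2\beta t_e}$ is unnecessary.

For example, suppose $\mathcal V(t)\le e^{-\gamma t+o(t)}$ and $\Lambda_{\max}>0$. Up to an arbitrarily small loss, (1) gives the exponent $d-1-\max(\gamma-\beta,\gamma/2)/\Lambda_{\max}$. The Theorem gives $d-1-\gamma/\Lambda_{\max}$ for every $\beta$. (The separate result of [DG] on random waves is not discussed here.)

The proof in [DG] uses complex scaling, a nontrapping parametrix with complex absorption, an exotic symbol calculus with its own Egorov theorem, and a parametrix iterated $\log R$ times. None of these is needed below, and no result of [DG] is used. The argument has three steps.

1. Resonances are detected by a single cut-off, time-averaged wave propagator $A$ (§3).
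2. Written in wave packets, $A$ only connects consecutive points of pseudo-orbits (§4).
3. Counting the steps of pseudo-orbits makes $A$ block triangular (§5). Only the block diagonal matters, and it lives on the points trapped for time $c\log R$ (§§6–7).

Several ideas are borrowed. Studying the resolvent through finite-time wave propagation goes back to Lax–Phillips and Vainberg (see [DZ, §4.6]). Conjugation by an escape function is the method of [Sj, SZ, NSZ]. Wave packets go back to [CF], and Faure and Tsujii [FT] use them with phase-space weights to count Ruelle resonances. Building Lyapunov functions from pseudo-orbits is due to Conley [Co]. The triangular structure has precedents in [BT] and in the heuristics of [ST]. The determinant in §6 is the one used in [Dy, DG].

## 2. Setup

Put $h=1/R$, always assumed small. Constants are independent of $h$. For operators, $O(h^\infty)$ refers to the $L^2$ operator norm.

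### Constants and cutoffs

Choose $\Lambda>\Lambda_{\max}$ and $\nu$ with $0<c\Lambda/2<\nu<1/2$. By the definition of $\Lambda_{\max}$ we can fix $T>r_1+2$ such that
$$\|d\varphi_t(z)\|\le e^{\Lambda T}\qquad\text{for }T\le|t|\le T+1,\quad z\in\mathcal T(t).\tag{2}$$

Fix $r_0<r'<r''<r_1$ and three cutoffs with values in $[0,1]$:

- $\chi_1\in C_c^\infty(\{r<r'\})$, equal to $1$ near $\{r\le r_0\}$;
- $\chi\in C_c^\infty(\{r<r''\})$, equal to $1$ near $\{r\le r'\}$;
- $\chi_2\in C_c^\infty(\{r<2T\})$, equal to $1$ near $\{r\le r_1+T+1\}$.

Let $\widetilde M$ be a closed Riemannian $d$-manifold containing an isometric copy of $\{r\le4T\}$; for instance, double a larger sublevel set and smooth the metric. Let $\widetilde P$ be its nonnegative Laplacian, and let $\operatorname{dist}$ be the Sasaki distance on $S^*\widetilde M$. We also write $\varphi_t$ for the homogeneous geodesic flow on $T^*\widetilde M\setminus0$. The two flows agree on orbits that stay in $\{r\le 4T\}$.

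### The operator $A$

Let $\lambda_0=R+i$ and $\Omega=\{|\lambda-\lambda_0|\le2(\beta+2)\}$. The box defining $\mathcal N(R,\beta)$ lies in the concentric disc of half the radius.

Fix $\sigma\in(0,1)$, smaller than the injectivity radius of $\widetilde M$, such that $|e^{-is\zeta}-1|\le\frac12$ whenever $0\le s\le\sigma$ and $|\zeta|\le2\beta+5$. Take $\kappa\in C_c^\infty((T,T+\sigma))$ with $\kappa\ge0$ and $\int\kappa=1$. Put
$$f(\zeta)=\int\kappa(t)e^{-it\zeta}dt,\qquad F(\lambda)=f(\lambda-R)+f(-\lambda-R)=2\int\kappa(t)e^{iRt}\cos(t\lambda)\,dt .$$

For $|\zeta|\le2\beta+5$ we have $|e^{iT\zeta}f(\zeta)-1|\le\frac12$. Also $f(i)\ge e^T>7$, and $f(-\lambda-R)=O(h^\infty)$ on $\Omega$. Hence there is a fixed $\delta\in(0,\frac15)$ with
$$|F|\ge4\delta\ \text{ on }\Omega,\qquad |F(\lambda_0)|\ge5.\tag{3}$$

By finite speed of propagation for $\cos(t\sqrt P)$,
$$\chi F(\sqrt P)=\chi F(\sqrt P)\chi_2=\chi F(\widetilde P^{1/2})\chi_2.\tag{4}$$
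So the operator
$$A=\chi F(\sqrt P)\chi$$
can be regarded as acting on either $M$ or $\widetilde M$.

### Standard semiclassical facts

We use the ordinary calculus $\Psi_h^0(\widetilde M)$ [Zw, Chapters 4 and 14]. Fix a smooth nondecreasing function $\psi$ that equals $\sqrt s$ on $[\frac1{16},16]$ and is constant for large $s$. Put
$$H=\psi(h^2\widetilde P),\qquad U(t)=e^{-itH/h}.$$
We need two textbook theorems; see also [DJ, §2.2] for this setup.

- **Functional calculus** [Zw, Theorem 14.9]. The operator $H$ lies in $\Psi^0_h$ and has principal symbol $\psi(|\xi|^2)$.
- **Egorov's theorem for bounded time** [Zw, Chapter 11]. Let $B\in\Psi_h^0$ have principal symbol $b$ and compact wavefront set in $\{\frac14<|\xi|<4\}$. Then, uniformly for bounded $t$, the operator $U(-t)BU(t)$ lies in $\Psi^0_h$, with principal symbol $b\circ\varphi_t$ and wavefront set $\varphi_{-t}(\operatorname{WF}_hB)$.

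Since $f$ is a Schwartz function on $\mathbb R$, the spectral theorem gives
$$F(\widetilde P^{1/2})=\Phi+O(h^\infty),\qquad \Phi:=f\Big(\frac{H-1}h\Big)=\int\kappa(t)e^{it/h}U(t)\,dt,\tag{5}$$
$$\|\Phi\|\le1,\qquad\|(H-1)\Phi\|\le Ch,\qquad\|(h^2\widetilde P-1)^jF(\widetilde P^{1/2})\|\le C_jh^j.\tag{6}$$

## 3. The operator $A$ detects resonances

**Lemma 1.** *There is a family $E(\lambda)=O(h^\infty)$, holomorphic near $\Omega$ and with kernel supported in $\{r<r_1\}^2$, such that for every $\chi'\in C_c^\infty(M)$ the family*
$$\big(F(\lambda)-A+E(\lambda)\big)\,\chi\mathcal R(\lambda)\chi'$$
*is holomorphic near $\Omega$. For a suitable $\chi'$, depending on $R$, the families $\chi\mathcal R\chi'$ and $\mathcal R$ have the same multiplicities in $\Omega$.*

*Proof.* **The identity.** Since $F$ is even, $(F(\lambda)-F(x))/(x^2-\lambda^2)$ is entire in $(\lambda,x)$. It is bounded for real $x$, locally uniformly in $\lambda$. Hence
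$$\Theta(\lambda)=\big(F(\lambda)-F(\sqrt P)\big)\mathcal R(\lambda)$$
extends from $\operatorname{Im}\lambda>0$ to an entire family of bounded operators.

Let $\mathcal R_0(\lambda)$ be the free resolvent on $\mathbb R^d$, applied in each end separately. For $\operatorname{Im}\lambda>0$, applying $P-\lambda^2$ to $(1-\chi_1)\mathcal R$ shows that
$$(1-\chi_1)\mathcal R=\mathcal R_0(1-\chi_1)-\mathcal R_0[P,\chi_1]\chi\mathcal R .$$
Insert this in
$$\chi F(\sqrt P)\mathcal R=A\chi\mathcal R+\chi F(\sqrt P)(1-\chi^2)(1-\chi_1)\mathcal R.$$
With $E(\lambda):=\chi F(\sqrt P)(1-\chi^2)\mathcal R_0(\lambda)[P,\chi_1]$, we obtain
$$(F(\lambda)-A+E)\chi\mathcal R\chi'=\chi\Theta\chi'+\chi F(\sqrt P)(1-\chi^2)\mathcal R_0(1-\chi_1)\chi' .$$
By (4), $\mathcal R_0$ occurs here only between compactly supported cutoffs. So $E$ and the right side are holomorphic in $\operatorname{Re}\lambda>0$, and the identity continues there.

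**The bound on $E$.** The point is that outgoing waves do not return. The kernel of $\mathcal R_0$ is
$$\frac i4\Big(\frac{\lambda}{2\pi|x-y|}\Big)^{\frac{d-2}2}H^{(1)}_{\frac{d-2}2}(\lambda|x-y|),$$
and $e^{-i\zeta}H^{(1)}_{(d-2)/2}(\zeta)$ is holomorphic and bounded for $\operatorname{Re}\zeta\ge1$.

Let $v_y(x)$ be the kernel of $\chi_2(1-\chi^2)\mathcal R_0[P,\chi_1]$. On its support, $x$ and $y$ lie in the same end, $|y|<r'<|x|<2T$, and $|x-y|$ is bounded below. By Cauchy's estimates,
$$v_y(x)=e^{i|x-y|/h}b_y(x),\qquad\partial_x^\alpha b_y=O(h^{-d})\ \text{ for every }\alpha,$$
uniformly in $y$ and in $\lambda$ near $\Omega$. The points $(x,d_x|x-y|)$ lie in the compact set
$$\Sigma=\{(x,\xi):\ r'\le|x|\le2T,\ |\xi|=1,\ x\cdot\xi\ge0\}.$$

For $t\in[T,T+1]$ we have $r_1<T\le r<4T$ on $\varphi_t(\Sigma)$. Choose $B\in\Psi_h^0$, microlocally equal to $I$ near $\Sigma$, with wavefront set so close to $\Sigma$ that $\varphi_t(\operatorname{WF}_hB)$ avoids $\operatorname{supp}\chi$ for these $t$.

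Then $(I-B)v_y=O(h^\infty)$ by nonstationary phase, and $\chi U(t)B=O(h^\infty)$ by Egorov's theorem. By (4) and (5), $\|\chi F(\sqrt P)v_y\|=O(h^\infty)$. Integration in $y$ gives $E=O(h^\infty)$.

**Multiplicities.** There are finitely many polar coefficients in $\Omega$, each of finite rank. So multiplying on the right by a cutoff $\chi'$ equal to $1$ on a large enough set does not change their ranges.

Expanding $(P-\lambda^2)\mathcal R=I$ at a pole $\lambda_1$ shows that every $u$ in the span of the ranges at $\lambda_1$ satisfies $(P-\lambda_1^2)^ku=0$ for some $k$. Thus $u$ is real analytic in $\{r>r_0\}$, and $\chi u=0$ implies $u=0$. So multiplying on the left by $\chi$ preserves the dimension of the span. ∎

## 4. The operator $A$ in wave packets

Take finitely many charts $O_\alpha$ of $\widetilde M$, open sets $O'_\alpha\Subset O_\alpha$, and real functions $\theta_\alpha\in C_c^\infty(O'_\alpha)$ with $\sum\theta_\alpha^2=1$. Write the volume form in $O_\alpha$ as $J_\alpha\,dx$.

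Let $X=\bigsqcup_\alpha T^*O'_\alpha$, with points $\rho=(\alpha,y,\eta)$ and measure $d\rho=(2\pi h)^{-d}dy\,d\eta$. Put
$$p(\rho)=|\eta|_{g(y)},\qquad X_1=\{\tfrac12\le p\le2\},\qquad\hat\rho=(y,\eta/p(\rho))\in S^*\widetilde M\quad(\rho\in X_1).$$

A *packet at $\rho$* is a function, supported in a fixed compact subset of $O_\alpha$, of the form
$$v(x)=h^{-d/4}e^{ix\cdot\eta/h}\,a\Big(\frac{x-y}{\sqrt h}\Big),$$
where $a$ lies in a fixed bounded subset of the Schwartz space. Here "fixed" means independent of $h$ and $\rho$. Packets are bounded in $L^2$.

Fix $\omega\in C_c^\infty(B(0,1))$ with $\|\omega\|_{L^2}=1$, and define
$$e_\rho(x)=\theta_\alpha(x)J_\alpha(x)^{-1/2}h^{-d/4}e^{ix\cdot\eta/h}\,\omega\Big(\frac{x-y}{\sqrt h}\Big),\qquad Wu(\rho)=\langle u,e_\rho\rangle .$$
Both $e_\rho$ and $\chi e_\rho$ are packets at $\rho$. Plancherel's theorem in $\eta$, followed by integration in $y$ and summation in $\alpha$, shows that $W:L^2(\widetilde M)\to L^2(X)$ is an isometry. Thus $W^*W=I$.

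**Lemma 2.** *For every $N$ the following hold.*

*(a) If $v,v'$ are packets at $\rho,\rho'\in X_1$ and $|t|\le T+1$, then*
$$|\langle U(t)v,v'\rangle|\le C_N\big(1+h^{-1/2}\operatorname{dist}(\varphi_t\hat\rho,\hat\rho')\big)^{-N}.$$

*(b) If $\rho\in X_1$, then $\displaystyle\|Ae_\rho\|^2\le\frac{Ch^{3/2}}{h+(p(\rho)-1)^2}$.*

*(c) If $\rho\notin X_1$, then $\|Ae_\rho\|+\|A^*e_\rho\|\le C_N(\sqrt h/\langle\eta\rangle)^N$.*

*Proof.* Let $B\in\Psi_h^0$ have principal symbol $b$, and let $v$ be a packet at $\rho\in X_1$. We claim that
$$(B-b(\rho))v=\sqrt h\,v_1+O_{L^2}(h^\infty)\quad\text{with }v_1\text{ a packet at }\rho.\tag{7}$$
By pseudolocality we may replace $B$ by an operator $b_h(x,hD)$ in the chart. Here $b_h$ is compactly supported in $x$, is bounded with all its derivatives, and satisfies $b_h(y,\eta)=b(\rho)+O(h)$. This operator acts on the amplitude $a(s)$ as $b_h(y+\sqrt h\,s,\eta+\sqrt h\,D_s)$. By Taylor's formula,
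$$b_h(y+\sqrt h\,s,\eta+\sqrt h\,\zeta)=b_h(y,\eta)+\sqrt h\sum_j(s_jc_j+c_j'\zeta_j),$$
where $c_j(s,\zeta)$ and $c'_j(s,\zeta)$ are bounded with all their derivatives. Such symbols act uniformly boundedly on the Schwartz space, which proves (7). Iterating (7) gives
$$\|(B-b(\rho))^kv\|\le C_kh^{k/2}.\tag{8}$$

(a) Let $q\in C^\infty(S^*\widetilde M;\mathbb R)$. Extend it to a function in $C_c^\infty(\{\frac14<|\xi|<4\})$ that is homogeneous of degree $0$ for $\frac12\le|\xi|\le2$. Let $Q$ be a self-adjoint quantization of this function, and put $s=q(\varphi_t\hat\rho)$, $s'=q(\hat\rho')$.

Applying (8) to $U(-t)QU(t)$ and to $Q$ gives
$$\|(Q-s)^kU(t)v\|+\|(Q-s')^kv'\|\le C_kh^{k/2}.$$
Since $s-s'=(Q-s')-(Q-s)$,
$$(s-s')^N\langle U(t)v,v'\rangle=\sum_{k=0}^N(-1)^k\binom Nk\big\langle(Q-s)^kU(t)v,\,(Q-s')^{N-k}v'\big\rangle=O(h^{N/2}).$$
Now let $q$ run through the coordinates of an embedding of $S^*\widetilde M$ in a Euclidean space.

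(b) For $|t|\le\sigma$ we have $\operatorname{dist}(\varphi_t\hat\rho,\hat\rho)\ge|t|$. By (5) and (a), every packet $v$ at $\rho$ satisfies
$$\|\Phi v\|^2\le C\int_{-\sigma}^{\sigma}|\langle U(t)v,v\rangle|\,dt\le C\sqrt h .$$
Apply (7) with $B=H$, then use this bound for $v_1$ together with (6):
$$|p(\rho)-1|\,\|\Phi v\|\le\|\Phi(H-1)v\|+\sqrt h\,\|\Phi v_1\|+O(h^\infty)\le Ch^{3/4}.$$
Hence $\big(h+(p(\rho)-1)^2\big)\|\Phi v\|^2\le Ch^{3/2}$. Take $v=\chi e_\rho$ and use (5).

(c) Let $v$ be a packet at $\rho\notin X_1$ supported in $|x-y|\le\sqrt h$. On that set $\big||\eta|^2_{g(x)}-1\big|\ge\langle\eta\rangle^2/C$. So $v_1=\langle\eta\rangle^2v/(|\eta|_{g(x)}^2-1)$ is another such packet. Direct differentiation gives
$$v=\langle\eta\rangle^{-2}(h^2\widetilde P-1)v_1+\sqrt h\,\langle\eta\rangle^{-1}v_2,$$
where $v_2$ is again such a packet.

Iterating $N$ times expresses $\chi e_\rho$ as a sum of $2^N$ terms
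$$\langle\eta\rangle^{-2j}\big(\sqrt h/\langle\eta\rangle\big)^{N-j}(h^2\widetilde P-1)^jv',\qquad 0\le j\le N,$$
with $v'$ a packet. Apply the last bound in (6), and its adjoint. ∎

## 5. An integer-valued escape function

Let $Z=\{z\in S^*M:r(z)<r''\}$. For $z,z'\in Z$, write
$$z\to z'\quad\text{if}\quad\operatorname{dist}(\varphi_tz,z')<h^\nu\ \text{ for some }t\in[T,T+1].$$
Put $m=\lceil c\log R/(2T)\rceil$.

Let $\tau_+(z)$ be the largest $k\le m$ for which some chain $z_0\to\dots\to z_k$ in $Z$ starts at $z$. Let $\tau_-(z)$ be the largest $k\le m$ for which such a chain ends at $z$. The sets $\{\tau_\pm\ge k\}$ are open, so $\tau_\pm$ are measurable. Define
$$G=\tau_--\tau_+,\qquad Z_m=\{\tau_+=\tau_-=m\}.$$

**Lemma 3.** *(a) If $z\to z'$, then $G(z')\ge G(z)$, and equality implies $z\in Z_m$.*

*(b) $\mu_L(Z_m)\le\mathcal V(c\log R)$.*

*Proof.* (a) Adding the step $z\to z'$ to a chain gives
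$$\tau_-(z')\ge\min(\tau_-(z)+1,m),\qquad\tau_+(z)\ge\min(\tau_+(z')+1,m).$$
So $\tau_-(z')\ge\tau_-(z)$, with equality only if both equal $m$. Likewise $\tau_+(z)\ge\tau_+(z')$, with equality only if both equal $m$.

(b) Since $r''<r_1$, uniform continuity gives a fixed $\epsilon>0$ with the following property. If $z\in Z$, $T\le|t|\le T+1$ and $\operatorname{dist}(\varphi_tz,Z)\le\epsilon$, then the closed $\epsilon$-ball about $z$ lies in $\mathcal T(t)$. By (2), every $w$ in that ball satisfies
$$\operatorname{dist}(\varphi_tw,\varphi_tz)\le e^{\Lambda T}\operatorname{dist}(w,z).$$

Let $z\in Z_m$. Take a chain $z=z_0\to\dots\to z_m$, with times $t_1,\dots,t_m$, and put $\ell_k=\operatorname{dist}(\varphi_{t_1+\dots+t_k}z,z_k)$. Then $\ell_0=0$, and $\ell_{k+1}\le e^{\Lambda T}\ell_k+h^\nu$ as long as $\ell_k\le\epsilon$. By induction, for small $h$ and all $k\le m$,
$$\ell_k\le ke^{k\Lambda T}h^\nu\le Cm\,h^{\nu-c\Lambda/2}<\epsilon .$$
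So the true orbit of $z$ is in $\{r\le r_1\}$ at the time $t_1+\dots+t_m\ge mT$. By convexity, $r(\varphi_{mT}z)\le r_1$.

A step $w\to w'$ with time $t$ also satisfies $\operatorname{dist}(\varphi_{-t}w',w)\le Ch^\nu$. So the same argument, applied backwards to a chain ending at $z$, gives $r(\varphi_{-mT}z)\le r_1$.

Thus $\varphi_{-mT}(Z_m)\subset\mathcal T(2mT)$. The flow preserves $\mu_L$ and $2mT\ge c\log R$, so (b) follows. ∎

## 6. Counting poles

The next lemma is standard; we include its proof.

**Lemma 4.** *Let $K(\lambda)$ be a holomorphic family of Hilbert–Schmidt operators near $\Omega$, with $\|K\|_{\rm HS}^2\le n$ on $\Omega$ and $\|K(\lambda_0)\|\le\frac12$. Let $Y$ be meromorphic near $\Omega$, with $(I-K)Y$ holomorphic. Then*
$$\sum_{|\lambda_1-\lambda_0|\le\beta+2}\operatorname{mult}_{\lambda_1}Y\le5n .$$

*Proof.* Put $L=I-K^2$, so that $LY$ is holomorphic. We have $\log|\det L|\le n$ on $\Omega$, and
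$$\log|\det L(\lambda_0)|\ge-\sum_{j\ge1}\|K(\lambda_0)^{2j}\|_{\rm tr}\ge-2n .$$
By Jensen's formula, $\det L$ has at most $3n/\log2\le5n$ zeros in the disc of half the radius.

It remains to show that $\operatorname{mult}_{\lambda_1}Y$ is at most the order of vanishing of $\det L$ at $\lambda_1$. We prove this by induction on that order, for any pair with $L-I$ holomorphic of trace class and $LY$ holomorphic.

If the order is zero, then $L(\lambda_1)$ is invertible and $Y$ has no pole. Otherwise choose a rank-one projection $\Pi$ with $L(\lambda_1)\Pi=0$, and put
$$L_1=L\big(I-\Pi+(\lambda-\lambda_1)^{-1}\Pi\big),\qquad Y_1=\big(I-\Pi+(\lambda-\lambda_1)\Pi\big)Y .$$
Then $L_1$ and $L_1Y_1=LY$ are holomorphic, and $\det L_1=(\lambda-\lambda_1)^{-1}\det L$. The range of $Y-Y_1$ lies in that of $\Pi$, so $\operatorname{mult}_{\lambda_1}Y\le\operatorname{mult}_{\lambda_1}Y_1+1$. ∎

## 7. Proof of the Theorem

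Let $X_2=\{\rho\in X_1:\hat\rho\in Z\}$. Write $\rho\to\rho'$ if $\rho,\rho'\in X_2$ and $\hat\rho\to\hat\rho'$. Put $G(\rho)=G(\hat\rho)$ on $X_2$, and $G=0$ on the rest of $X$.

**Step 1: truncation.** The operator $WAW^*$ has kernel $k(\rho',\rho)=\langle Ae_\rho,e_{\rho'}\rangle$. Since $W$ is an isometry,
$$\int|k(\rho',\rho)|^2d\rho'=\|Ae_\rho\|^2,\qquad\int|k(\rho',\rho)|^2d\rho=\|A^*e_{\rho'}\|^2.\tag{9}$$
Let $A^\flat$ be the operator with kernel $k\,\mathbf 1_{\rho\to\rho'}$. The discarded part of $k$ is $O(h^\infty)$ in $L^2(X\times X)$, for the following reasons.

- Pairs with a point outside $X_1$ contribute $O(h^\infty)$, by (9) and Lemma 2(c).
- Pairs with a point in $X_1\setminus X_2$ contribute nothing, since $\chi e_\rho=0$ at such a point.
- On the remaining discarded pairs, $k=O(h^\infty)$ by (5) and Lemma 2(a), because $\nu<\frac12$. These pairs have measure $O(h^{-2d})$.

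So $WAW^*=A^\flat+O(h^\infty)$. In particular $\|A^\flat\|\le2$, by (5) and (6).

**Step 2: triangular form.** By Lemma 3(a),
$$A^\flat=\sum_{j=0}^{2m}A_j,\qquad A_j=\sum_l\mathbf 1_{\{G=l+j\}}\,A^\flat\,\mathbf 1_{\{G=l\}} .$$
For fixed $j$, the summands of $A_j$ act on mutually orthogonal subspaces and have mutually orthogonal ranges. Hence $\|A_j\|\le2$.

Again by Lemma 3(a), the kernel of $A_0$ vanishes unless $\rho\in X_2$ and $\hat\rho\in Z_m$. We use (9), Lemma 2(b), the polar decomposition $dy\,d\eta=p^{d-1}dp\,d\mu_L$, and Lemma 3(b):
$$\|A_0\|_{\rm HS}^2\le Ch^{-d}\mu_L(Z_m)\int_{1/2}^2\frac{h^{3/2}\,dp}{h+(p-1)^2}\le Ch^{1-d}\,\mathcal V(c\log R).\tag{10}$$

**Step 3: conjugation.** Let $\delta^{G}$ denote multiplication by $\delta^{G(\rho)}$, with $\delta$ from (3). Since $|G|\le m=O(\log(1/h))$, we have $\|\delta^{\pm G}\|\le h^{-C}$. So conjugation by $\delta^G$ preserves $O(h^\infty)$ errors, while it multiplies $A_j$ by $\delta^j$. Therefore
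$$\delta^GW\big(A-E(\lambda)\big)W^*\delta^{-G}=A_0+S(\lambda),$$
where $S$ is holomorphic near $\Omega$ and
$$\|S(\lambda)\|\le2\sum_{j\ge1}\delta^j+O(h^\infty)\le3\delta .$$
By (3), $F(\lambda)-S(\lambda)$ is invertible near $\Omega$. Its inverse has norm at most $1/\delta$ on $\Omega$ and at most $1/4$ at $\lambda_0$.

**Step 4: counting.** With $\chi'$ from Lemma 1, put
$$K(\lambda)=\big(F(\lambda)-S(\lambda)\big)^{-1}A_0,\qquad Y(\lambda)=\delta^GW\chi\mathcal R(\lambda)\chi' .$$
Since $W^*W=I$,
$$(I-K)Y=(F-S)^{-1}\delta^GW\,(F-A+E)\,\chi\mathcal R\chi',$$
and this is holomorphic by Lemma 1. Since $\delta^GW$ is injective, $Y$ has the same multiplicities in $\Omega$ as $\mathcal R$.

Finally, $\|K(\lambda_0)\|\le\frac12$, and $\|K\|_{\rm HS}\le\delta^{-1}\|A_0\|_{\rm HS}$ on $\Omega$. Lemma 4 and (10) give
$$\mathcal N(R,\beta)\le5\delta^{-2}\|A_0\|^2_{\rm HS}\le CR^{d-1}\,\mathcal V(c\log R).\qquad∎$$
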